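\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=0.95in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{observation}[definition]{Observation}

\newcommand{\mwm}{\mathsf{mwm}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}

\title{Certifying maximum weight matchings locally via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local certification the nodes of a network receive short labels, and they check a global property by reading only their own label and those of their neighbors. This paper considers the property that a given matching has maximum weight, in a graph with $n$ nodes and integer weights at most $W$. In bipartite graphs the dual variables of the nodes serve as labels. In general graphs the dual solution also contains deeply nested odd sets, and polylogarithmic labels were known for approximate optimality. We certify exact optimality with $\Oh(\log n\cdot\log(2+W/\log n))$ bits per node.

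The bound follows from a reduction: all odd sets can be replaced by one optimal spanning tree and $\Oh(\log nW)$ further bits per node. We also give a reduction in the opposite direction. So, up to constant factors and an additive logarithmic term, maximum weight matching is exactly as hard to certify as minimum spanning tree. As applications we get polylogarithmic labels for minimum weight perfect matchings, for $T$-joins and for the absence of negative cycles in undirected graphs.
\end{abstract}

\section{Introduction}

Proof labeling schemes were defined by Korman, Kutten and Peleg \cite{KKP10}. An \textbf{instance} is a connected simple graph $G=(V,E)$ on at most $n$ nodes, with weights $w:E\to\{0,\ldots,W\}$ and a set of \textbf{marked} edges. The nodes have distinct identifiers from $\{1,\ldots,n^c\}$, where $c\geq 2$ is a constant, and they know $n\geq2$ and $W\geq1$. Every node is given a bit string, called its \textbf{label}. A node sees its own identifier and label, and for each incident edge it sees the weight, the mark and the label of the other endpoint. From this information it accepts or rejects. Such a test is a \textbf{scheme} for a property if the instances having the property are exactly those in which some labeling makes every node accept. The scheme has \textbf{size} $s$ if labels of at most $s$ bits suffice for all these instances. For a survey see \cite{Feu21}.

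The best studied optimization problem in this model is the minimum spanning tree problem. Replacing $w$ by $W-w$ turns it into the maximum spanning tree problem, which is the form we use. Let $\mst(n,W)$ be the least size of a scheme for the property that the marked edges form a maximum weight spanning tree. Korman and Kutten \cite{KK07} gave a scheme of size $\Oh(\log n\log W)$ for $W\geq 2$.

Let $\mwm(n,W)$ be the analogous quantity for maximum weight matchings. G\"o\"os and Suomela \cite{GS16} showed that linear programming duality gives a scheme of size $\Oh(\log W)$ in bipartite graphs, and that $\Omega(\log n)$ bits are needed already in unweighted cycles. For general graphs Censor-Hillel, Paz and Perry \cite{CPP20} relaxed the task, and certified with $\Oh(\log W)$ bits that a matching is within a factor $2$ of the optimum. Emek and Gil \cite{EG20} developed approximate primal-dual schemes for many further problems.

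We study the exact problem in general graphs. The direct approach is to let every node store the odd sets of Edmonds' dual solution that contain it, with a spanning tree for each. This takes $\Oh(\min\{n,W\}\log nW)$ bits, because the sets may be deeply nested. We are not aware of a better exact scheme, so the question is whether polylogarithmic labels exist when the weights are polynomial in $n$. We show that they do, and that the nested odd sets are precisely as expensive as an optimal spanning tree.

\subsection*{Our contribution}

\begin{enumerate}
\item We reduce the certification of matchings to that of spanning trees (Theorem \ref{thm:main}):
\[\mwm(n,W)\leq \mst(n,2W)+\Oh(\log nW).\]
This gives a scheme of size $\Oh(\log n\cdot\log(2+W/\log n))$ in every graph (Corollary \ref{cor:explicit}). The size is $\Oh(\log^2 n)$ for polynomial weights, and it is the optimal $\Oh(\log n)$ for $W=\Oh(\log n)$.
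\item We prove the converse (Theorem \ref{thm:converse}):
\[\mst(n,W)\leq 2\,\mwm(2n,W)+\Oh(\log nW).\]
Thus upper and lower bounds for either problem carry over to the other one.
\item We derive schemes of size $\Oh(\log n\log nW)$ for minimum weight perfect matchings, conservative weights and minimum $T$-joins (Corollary \ref{cor:appl}).
\end{enumerate}

Korman and Kutten \cite{KK07} also state a lower bound of $\Omega(\log n\log W)$ for spanning trees with large weights. Nothing below depends on that bound.

Section \ref{sec:previous} recalls the known tools. Section \ref{sec:names} gives a labeling that names the components of a tree at all weight thresholds. Section \ref{sec:reduction} contains the main reduction, and Section \ref{sec:converse} contains the reverse reduction and the applications.

\section{Previous results}\label{sec:previous}

We need two known ingredients: the basic schemes for trees and sums (Subsection \ref{subsec:trees}), and the dual solution produced by Edmonds' algorithm (Subsection \ref{subsec:edmonds}).

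\subsubsection*{Some notations}

Logarithms have base $2$. For a function $f$ and a set $X$ we write $f(X):=\sum_{x\in X}f(x)$. Let $T$ be a spanning tree with an integer function $\lambda$ on its edges. Then $T[\lambda\geq t]$ is the forest on $V$ formed by the edges $e\in T$ with $\lambda(e)\geq t$. The \textbf{$T$-path} of two nodes is the path connecting them in $T$. Recall that $T$ has maximum weight if and only if no edge $uv$ is heavier than an edge on the $T$-path of $u$ and $v$.

The following fact is proved by counting the edges.

\begin{observation}\label{obs:orient}
Suppose that all edges of a tree are oriented, and at most one edge leaves each node. Then exactly one node has no leaving edge, and all edges point towards this node.
\end{observation}

\subsection{Certifying trees and sums}\label{subsec:trees}

\begin{prop}[\cite{KKP10,GS16}]\label{prop:tree}
A rooted spanning tree $T$, given by parent pointers, can be certified with $\Oh(\log n)$ bits. Suppose further that every node $v$ can compute an integer $a_v$ with $|a_v|\leq A$ from what it sees. Then $\sum_v a_v=0$ can be certified with $\Oh(\log nA)$ further bits.
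\end{prop}

For the first statement a node stores the identifiers of itself, its parent and the root, and its distance from the root. For the second one it stores the sum over its subtree.

Every scheme below contains such a tree, and in the soundness proofs we may assume that it is indeed a spanning tree. Data belonging to a tree edge is stored at the endpoint farther from the root. So both endpoints can read it, and a node stores the data of at most one edge.

\subsection{Blossom-based characterization of optimality}\label{subsec:edmonds}

Let $\B$ be a laminar family of subsets of $V$, each of size at least $3$, and let $\B^+$ consist of $\B$ and all singletons. The \textbf{children} of $B\in\B$ are the maximal members of $\B^+$ properly contained in $B$. They partition $B$.

The next theorem describes the final state of Edmonds' algorithm. We double the weights to make the dual variables integral.

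\begin{theorem}[Edmonds \cite{Edm65}, see also \cite{Gal86}]\label{thm:edmonds}
Let $\nu$ be the maximum weight of a matching. There exist a laminar family $\B$ of odd sets of size at least $3$, called \textbf{blossoms}, and nonnegative integers $y_v$ $(v\in V)$ and $z_B$ $(B\in\B)$ such that
\begin{enumerate}[i)]
\item $y_u+y_v+\sum_{B\ni u,v}z_B\geq 2w(uv)$ for every edge $uv$;
\item $y(V)+\sum_{B}z_B(|B|-1)/2=2\nu$;
\item the children of every blossom have a cyclic order $B_0,B_1,\ldots,B_{2k}$, $k\geq1$, in which any two consecutive children are joined by an edge that satisfies i) with equality.
\end{enumerate}
\end{theorem}

Here $y_v\leq 2W$ for every $v$. Otherwise $y_v$ could be lowered without violating i), and ii) would contradict weak duality.

\section{Naming the components of a tree}\label{sec:names}

The labeling of this section is based on a centroid decomposition, as is the scheme of Korman and Kutten \cite{KK07}. We store one monotone function in place of a list of $\log n$ weights. This makes the labels logarithmic for weights up to $\log n$, which we will need in Section \ref{sec:reduction}.

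\begin{lemma}\label{lem:names}
Let $T$ be a certified spanning tree, and let $\lambda:T\to\{0,\ldots,R\}$ be known to the endpoints of each edge. There is a local test on labels that determine \textbf{names} $N_1(v),\ldots,N_R(v)$ for every node $v$, with the following properties.
\begin{enumerate}[i)]
\item If all nodes accept and $N_t(u)=N_t(v)$, then $u$ and $v$ are in the same component of $T[\lambda\geq t]$.
\item There is an accepted labeling with $\Oh(\log n\cdot\log(2+R/\log n))$ bits per node in which, for every $t$, the name $N_t$ is constant on each component of $T[\lambda\geq t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A node $v$ stores a word $\sigma(v)$ of positive integers, of length $|\sigma(v)|\leq\log n$. It also stores a nondecreasing function $\kappa_v:\{1,\ldots,R\}\to\{0,\ldots,|\sigma(v)|\}$. The name $N_t(v)$ is the prefix of $\sigma(v)$ of length $\kappa_v(t)$. A tree edge $uv$ stores a direction for every $k$ with $0\leq k\leq\min\{|\sigma(u)|,|\sigma(v)|\}$. We call these directions the $k$-orientation. Node $v$ checks the following.
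\begin{enumerate}[(N1)]
\item On every tree edge at $v$, the word of one endpoint is a proper prefix of the word of the other. The tree neighbors whose words extend $\sigma(v)$ have distinct entries in position $|\sigma(v)|+1$.
\item In the $k$-orientation exactly one edge leaves $v$ if $k<|\sigma(v)|$, and none if $k=|\sigma(v)|$.
\item Whenever $k=\kappa_v(t)<|\sigma(v)|$, the edge $vv'$ leaving $v$ in the $k$-orientation satisfies $\lambda(vv')\geq t$ and $\kappa_{v'}(t)=k$.
\end{enumerate}

First we prove i). Let $S_\sigma$ be the set of nodes whose word starts with $\sigma$. We show by induction on $k=|\sigma|$ that every nonempty $S_\sigma$ spans a subtree of $T$. For $k=0$ we have $S_\sigma=V$. Assume that $S_\sigma$ spans a subtree. By (N2) and Observation \ref{obs:orient} it contains exactly one node $c_\sigma$ with word $\sigma$, and its edges point towards $c_\sigma$ in the $k$-orientation. By (N1) the entry in position $k+1$ is constant on each component of $S_\sigma-c_\sigma$, and it differs between components. So every nonempty $S_{\sigma i}$ is one of these components, which completes the induction.

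Now let $N_t(v)=\sigma$. By (N3) all edges of the directed path from $v$ to $c_\sigma$ have $\lambda\geq t$. Hence all nodes with name $\sigma$ at $t$ lie in the component of $c_\sigma$.

Next we prove ii). Start with the whole tree and the empty word. Given a subtree $S$ with word $\sigma$, assign $\sigma$ to a centroid $c_\sigma$ of $S$, and direct the edges of $S$ towards $c_\sigma$ in the $|\sigma|$-orientation. Sort the components of $S-c_\sigma$ by nonincreasing size, and continue in the $i$-th one with the word $\sigma i$. Then (N1) and (N2) hold. The $i$-th component has at most $|S|/\max\{i,2\}$ nodes. So a word has at most $h:=\lfloor\log n\rfloor$ entries, their product is at most $n$, and the word can be written with $\Oh(\log n)$ bits.

For a component $K$ of $T[\lambda\geq t]$ let $\sigma$ be the longest word with $K\subseteq S_\sigma$, and set $\kappa_v(t):=|\sigma|$ for $v\in K$. Since $K$ is connected and $\sigma$ is longest, $c_\sigma\in K$. This gives (N3). Components shrink as $t$ grows, so $\kappa_v$ is nondecreasing. There are at most $\binom{R+h}{h}\leq(e(1+R/h))^h$ such functions, and the bound on the size follows.
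\end{proof}

\begin{corollary}\label{cor:mst}
$\mst(n,W)=\Oh(\log n\cdot\log(2+W/\log n))$.
\end{corollary}

\begin{proof}
Certify that the marked edges form a spanning tree, and apply Lemma \ref{lem:names} with $\lambda=w$. For every edge $uv$ of weight $t\geq1$ the endpoints check that $N_t(u)=N_t(v)$.
\end{proof}

\section{Reduction to certifying a maximum spanning tree}\label{sec:reduction}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
$\mwm(n,W)\leq\mst(n,2W)+\Oh(\log nW)$.
\end{theorem}

In Subsection \ref{subsec:witness} we replace the blossoms by a spanning tree whose components are odd at every threshold. In Subsection \ref{subsec:parity} we certify all these parities together, which is the main step. The parts are combined in Subsection \ref{subsec:proof}.

\subsection{Dual witness from a spanning tree}\label{subsec:witness}

For a vector $y\in\{0,\ldots,2W\}^V$ define the \textbf{level} of an edge as
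\[\ell(uv):=\max\{0,\;2w(uv)-y_u-y_v\}\in\{0,\ldots,2W\}.\]

\begin{definition}
The vector $y$ and a spanning tree $T$ form a \textbf{tree witness} for a matching $M$ if
\begin{enumerate}[(W1)]
\item $T$ is a maximum spanning tree with respect to $\ell$,
\item for every $t\geq 1$, all components of $T[\ell\geq t]$ have an odd number of nodes,
\item $4w(M)=2y(V)+\ell(T)$.
\end{enumerate}
\end{definition}

Condition (W2) cannot be dropped. For example, take a path with edge weights $2,1,1$ and $y=0$. The first edge alone satisfies (W1) and (W3), but there is a matching of weight $3$.

The idea of reading odd sets off the threshold components of a node potential appears in Seb\H{o}'s description of undirected distances \cite{Seb90}, and in the matching algorithm of Cygan, Gabow and Sankowski \cite{CGS15}. We need it in the following form.

\begin{lemma}\label{lem:weak}
A matching that has a tree witness is of maximum weight.
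\end{lemma}

\begin{proof}
Let $M'$ be any matching and let $t\geq1$. By (W1) every edge of level at least $t$ has both endpoints in one component of $T[\ell\geq t]$. By (W2) a component $K$ contains at most $(|K|-1)/2$ edges of $M'$, which is half the number of its tree edges. Summing over the components and over $t$ gives $\ell(M')\leq\ell(T)/2$. Hence
\[2w(M')\leq y(V)+\ell(M')\leq y(V)+\ell(T)/2=2w(M).\qedhere\]
\end{proof}

For the converse we build a particular tree from Theorem \ref{thm:edmonds}. Consider a blossom $B$, and rotate the cyclic order of its children so that $B_0$ is a largest one. We call $B_0$ the \textbf{heavy} child and $B_1,\ldots,B_{2k}$ the \textbf{light} children. The set $B\setminus B_0$ is the \textbf{ear} of $B$. Fix the $2k+1$ edges given by iii) of Theorem \ref{thm:edmonds}. The one between $B_{2k}$ and $B_0$ is the \textbf{closing edge} of $B$, and the other $2k$ are its \textbf{ear edges}.

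The ear edges of all blossoms form a forest, which spans a tree on every blossom. Extend this forest to a spanning tree $T$ by edges between the maximal members of $\B^+$. We call $T$ the \textbf{ear tree}.

\begin{lemma}\label{lem:strong}
The vector $y$ of Theorem \ref{thm:edmonds} and the ear tree satisfy (W1), and they satisfy (W3) for every maximum weight matching $M$. The ear edges and the closing edge of a blossom have a common level, and all other edges of $T$ than ear edges have level $0$.
\end{lemma}

\begin{proof}
Put $Z_B:=\sum_{B'\supseteq B}z_{B'}$. The ear edges and the closing edge of $B$ satisfy i) with equality, so their level is $Z_B$. An edge contained in no blossom has level $0$ by i). This proves the second sentence.

Let $B$ be the smallest blossom containing an edge $uv$. Then $\ell(uv)\leq Z_B$ by i). The $T$-path of $u$ and $v$ consists of ear edges of blossoms $B'\subseteq B$, and these have level $Z_{B'}\geq Z_B$. This proves (W1).

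Finally, $\ell(e)=\sum_{B\supseteq e}z_B$ for every $e\in T$, and a blossom $B$ contains $|B|-1$ edges of $T$. So $\ell(T)=\sum_B z_B(|B|-1)$, and (W3) follows from ii).
\end{proof}

Condition (W2) for the ear tree will follow from Lemmas \ref{lem:sound} and \ref{lem:complete}.

\subsection{Certifying the parities}\label{subsec:parity}

A tree has an odd number of nodes if and only if it has an even number of edges. So we try to split the tree edges of positive level into even groups, such that the edges of a group have the same level and are connected at that level. The groups will be the ears.

We cannot afford to send the level of each ear along it, since a node may lie on about $\log n$ ears. Instead we use (W1) to bound the levels on an ear from below by the level of its closing edge. A single weighted sum over the whole graph then forces equality in all these inequalities.

\subsubsection*{The labels}

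Let $y$ and a spanning tree $T$ be given, and let $h:=\lfloor\log n\rfloor+1$. A \textbf{parity certificate} consists of the following data.
\begin{itemize}
\item Every tree edge $e$ has a \textbf{layer} $d(e)\in\{0,\ldots,h\}$. The nodes have the labels of Lemma \ref{lem:names} for $\lambda=d$ and $R=h$, with names $N_1,\ldots,N_h$.
\item For every $j\in\{1,\ldots,h\}$ there is an orientation of the forest $T[d\geq j]$.
\item For every $j\in\{1,\ldots,h\}$, each node $v$ is declared \textbf{active} or not. It also has a bit $\pi_j(v)$ and two numbers $p_j(v),q_j(v)\in[0,1)$, both multiples of $2^{-h}$.
\end{itemize}

\subsubsection*{The tests}

The nodes run the test of Lemma \ref{lem:names}, and check that tree edges of layer $0$ have level $0$. For every $j$ they also check (P1)--(P4). In these conditions the directions, the active nodes and the values $p,q,\pi$ are those with index $j$.
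\begin{enumerate}[(P1)]
\item At most one edge leaves each node, and $p(v')\leq p(v)$ for every edge $v\to v'$.
\item Every active node has a leaving edge, and every edge of layer $j$ leaves an active node.
\item Every edge $e:v\to v'$ that leaves an active node is of one of three types:
\begin{enumerate}[a)]
\item $d(e)>j$, node $v'$ is active, and $p$, $q$ and $\pi$ agree on $v$ and $v'$;
\item $d(e)=j$, node $v'$ is active, $p(v')=p(v)$, $q(v')<q(v)$ and $\pi(v')\neq\pi(v)$;
\item $d(e)=j$, $p(v')<p(v)$, $q(v)>0$ and $\pi(v)=1$.
\end{enumerate}
\item At most one edge of type a) or b) enters an active node. An active node $x$ entered by no such edge is a \textbf{start node}. It satisfies $\pi(x)=0$, and it has a neighbor $u$ in $G$ with $N_j(u)=N_j(x)$ and $p(u)<p(x)$.
\end{enumerate}

For a start node $x$ let $m_j(x)$ be the largest level of an edge $xu$ with $u$ as in (P4). For an edge $e:v\to v'$ of layer $j$ put $\alpha(e):=q_j(v)-q_j(v')$ if it has type b), and $\alpha(e):=q_j(v)$ if it has type c). In both cases $\alpha(e)>0$. The last test is
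\begin{equation}\tag{P5}
\sum_{e\in T,\ d(e)\geq1}\alpha(e)\,\ell(e)\;=\;\sum_{j=1}^{h}\ \sum_{x\text{ start node for }j}q_j(x)\,m_j(x).
\end{equation}
Each term is known to a node, and after multiplication by $2^h$ it is an integer of size $\Oh(nW)$. So Proposition \ref{prop:tree} certifies (P5) with $\Oh(\log nW)$ bits.

\begin{lemma}\label{lem:sound}
If (W1) holds and all nodes accept a parity certificate, then (W2) holds.
\end{lemma}

\begin{proof}
Fix $j$. By (P1), (P3) and (P4), the edges of types a) and b) partition the active nodes into directed paths, each beginning at a start node. By (P2) an edge leaves the last node of such a path, and this edge has type c). The path together with this last edge is called a \textbf{track}. The edges of layer $j$ on it are its \textbf{own edges}. By (P2), every tree edge of positive layer is an own edge of exactly one track.

\begin{claim}\label{cl:even}
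A track with start node $x$ has an even number of own edges, and their $\alpha$ values sum to $q_j(x)$.
\end{claim}

\begin{proof}
The bit $\pi$ is $0$ at $x$ and $1$ at the tail of the last edge, and in between it changes exactly on the edges of type b). So the number of these edges is odd, and there is one more own edge, of type c). The sum of the $\alpha$ values telescopes, because $q$ does not change on edges of type a).
\end{proof}

\begin{claim}\label{cl:lower}
Every edge of a track with start node $x$ has level at least $m_j(x)$.
\end{claim}

\begin{proof}
Let $b\to a$ be the last edge of the track, and let $u$ be any neighbor of $x$ as in (P4). By Lemma \ref{lem:names}, the nodes $x$ and $u$ are in the same component $H$ of $T[d\geq j]$. Delete $ba$ from $H$, and let $H_b$ be the part containing $b$. Note that $x\in H_b$.

By (P1) and Observation \ref{obs:orient}, every node $v\in H_b$ has a directed path to $b$. Hence $p(v)\geq p(b)=p(x)$. As $p(u)<p(x)$, we get $u\notin H_b$. So the $T$-path of $x$ and $u$ uses $ba$, and therefore it contains the whole track. By (W1) all edges of the track have level at least $\ell(xu)$.
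\end{proof}

By Claim \ref{cl:even}, the left side of (P5) minus the right side equals
\[\sum_{j}\ \sum_{x}\ \sum_{e}\alpha(e)\bigl(\ell(e)-m_j(x)\bigr),\]
where $e$ runs over the own edges of the track starting at $x$. All terms are nonnegative by Claim \ref{cl:lower}, and the total is zero. Since $\alpha>0$, the own edges of each track have level exactly $m_j(x)$.

Now let $t\geq1$. If $m_j(x)\geq t$, then by Claim \ref{cl:lower} the whole track lies in one component of $T[\ell\geq t]$. If $m_j(x)<t$, then none of its own edges is in $T[\ell\geq t]$. Edges of layer $0$ are not in this forest either. So the edge set of each component is a disjoint union of sets of own edges, each of even size. This gives (W2).
\end{proof}

To construct a short certificate we follow the heavy children. Heavy paths in the tree of blossoms were used by Gabow \cite{Gab85} for scaling algorithms. The telescoping codes for positions along them are a standard tool for labeling trees, see \cite{AGKR04}.

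\begin{lemma}\label{lem:complete}
The vector $y$ of Theorem \ref{thm:edmonds} and the ear tree have an accepted parity certificate with $\Oh(\log nW)$ bits per node.
\end{lemma}

\begin{proof}
The \textbf{depth} of $X\in\B^+$ is the number of light children that contain $X$, counting $X$ itself if it is light. A light child has at most half the size of its parent, so depths are at most $h-1$. The ear edges of a blossom of depth $i$ get layer $i+1$. The other edges of $T$ get layer $0$, and they have level $0$ by Lemma \ref{lem:strong}. For the names we take the labeling in ii) of Lemma \ref{lem:names}.

Call a member of $\B^+$ a \textbf{head} if it is light or maximal. Heads of the same depth are disjoint, and the edges of $T[d\geq j]$ are exactly the tree edges inside the heads of depth $j-1$. We define the data with index $j$ separately on each such head $H$. Nodes outside these heads are inactive, and have $p=q=\pi=0$.

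Starting from $H$, pass repeatedly to the heavy child until a singleton $\{c\}$ is reached. Let $R_1,\ldots,R_r$ be the ears of the blossoms met on the way, listed from the innermost one outwards. They partition $H-c$. We orient the tree on $H$ towards $c$. Node $c$ is inactive, with $p=q=\pi=0$.

Split $(0,1)$ into consecutive open intervals of lengths $|R_1|/|H|,\ldots,|R_r|/|H|$, leaving the rest unused. An open interval of length $\theta$ contains a multiple of $2^{-s}$ for $s=\lfloor\log(1/\theta)\rfloor+1$. Choose such a number in the interval of each ear, and let it be the value of $p$ on the whole ear.

Now consider one of the ears, $R=B_1\cup\cdots\cup B_{2k}$, belonging to a blossom $B$. In the same way, choose increasing numbers from consecutive intervals of lengths $|B_i|/|R|$. Let the $i$-th number be the value of $q$ on $B_i$, and put $\pi:=i\bmod 2$ on $B_i$. Let $x\in B_{2k}$ be the endpoint of the closing edge of $B$, and let $b\in B_1$ be the endpoint of the ear edge between $B_1$ and $B_0$. The active nodes of $R$ are those on the $T$-path of $x$ and $b$.

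\begin{claim}
The tests (P1)--(P5) are satisfied.
\end{claim}

\begin{proof}
The set $B_0$ consists of $c$ and the ears preceding $R$, so $p$ is smaller on $B_0$ than on $R$. Since $c\in B_0$, the ear edges of $B$ are directed from $B_i$ to $B_{i-1}$. This gives (P1).

The active nodes of $R$ form a directed path from $x$ to $b$ that visits $B_{2k},\ldots,B_1$ in this order. Its edges inside the sets $B_i$ have type a), and its edges between these sets have type b). The edge leaving $b$ has type c). The edges of layer $j$ in $H$ are exactly the ear edges of $R_1,\ldots,R_r$, so (P2) and (P3) hold.

The only start node in $R$ is $x$, and $\pi(x)=0$. The other endpoint of the closing edge is in $B_0\subseteq H$, so it can serve as $u$ in (P4).

By Lemma \ref{lem:strong}, the own edges of the track from $x$ have the same level as the closing edge, and this level is at most $m_j(x)$. It is also at least $m_j(x)$ by Claim \ref{cl:lower}, whose proof does not use (P5). So (P5) follows from Claim \ref{cl:even}.
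\end{proof}

It remains to count the bits. The names take $\Oh(\log n)$ bits because $R=h$ in Lemma \ref{lem:names}. The layer and the directions of a tree edge, the activity bits and the bits $\pi_j$ take $\Oh(h)$ bits.

Let $H_0\supset H_1\supset\cdots\supset H_D$ be the heads containing a node $v$. For $j>D$ we have $p_j(v)=q_j(v)=0$. For $j\leq D$ the set $H_j$ is a light child in some ear $R\subset H_{j-1}$. Then $p_j(v)$ and $q_j(v)$ together have at most
\[\log\frac{|H_{j-1}|}{|R|}+\log\frac{|R|}{|H_j|}+2=\log\frac{|H_{j-1}|}{|H_j|}+2\]
binary digits. The sum over $j$ is at most $\log n+2D=\Oh(\log n)$, and making the numbers self-delimiting costs a constant factor. The sum in (P5) takes $\Oh(\log nW)$ bits.
\end{proof}

\subsection{The scheme}\label{subsec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be the set of marked edges. Every node checks that at most one marked edge is incident to it. The labels have four parts.
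\begin{enumerate}
\item A number $y_v\in\{0,\ldots,2W\}$ for each node, and a certified spanning tree $T$. From these a node computes the levels of its incident edges.
\item The labels of an optimal scheme for maximum spanning trees, applied to $G$ with weights $\ell$ and marked edges $T$. They certify (W1).
\item A parity certificate.
\item A certificate for (W3) by Proposition \ref{prop:tree}. Here $a_v$ is twice the weight of the marked edge at $v$, minus $2y_v$, minus the level of the edge from $v$ to its parent. A missing edge counts as $0$.
\end{enumerate}
Suppose that all nodes accept. Then (W1) and (W3) hold, and (W2) holds by Lemma \ref{lem:sound}. So $M$ has maximum weight by Lemma \ref{lem:weak}.

Conversely, if $M$ has maximum weight, then Lemmas \ref{lem:strong} and \ref{lem:complete} provide an accepted labeling. Its second part has at most $\mst(n,2W)$ bits, and the other parts have $\Oh(\log nW)$ bits.
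\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:mst} give an explicit bound. The matching lower bound for small weights is that of \cite{GS16}.

\begin{corollary}\label{cor:explicit}
$\mwm(n,W)=\Oh(\log n\cdot\log(2+W/\log n))$. In particular, $\mwm(n,W)=\Theta(\log n)$ for $W=\Oh(\log n)$.
\end{corollary}

\section{The reverse reduction and applications}\label{sec:converse}

In this section we apply a scheme to an auxiliary graph $G'$. Every node of $G'$ is \textbf{hosted} by a node of $G$, and adjacent nodes of $G'$ have equal or adjacent hosts. A node of $G$ stores the labels of the nodes it hosts, and it runs their tests. If each node hosts at most $k$ nodes, then $G'$ has at most $kn$ nodes, and distinct identifiers up to $kn^c\leq(kn)^c$ can be derived from those of the hosts.

\subsection{Spanning trees from matchings}

\begin{theorem}\label{thm:converse}
$\mst(n,W)\leq2\,\mwm(2n,W)+\Oh(\log nW)$.
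\end{theorem}

\begin{proof}
First certify that the marked edges form a rooted spanning tree $T$. We build $G'$ from $G$ by completing every tree edge to a triangle. For each $e\in T$ add a new node $e^*$, and join it to both endpoints of $e$ by edges of weight $w(e)$. The node $e^*$ is hosted by the endpoint of $e$ farther from the root. Let $M$ match every $e^*$ to its host, so that $w(M)=w(T)$. It is enough to show that $T$ has maximum weight in $G$ if and only if $M$ has maximum weight in $G'$.

\medskip\noindent$\Rightarrow:$
We show that $y=0$ and $T':=T\cup M$ form a tree witness for $M$. Here $\ell=2w$. An edge of $G$ outside $T$ has the same fundamental cycle in $T'$ as in $T$, and a new edge outside $T'$ closes a triangle of equal weights. So (W1) holds. The edges of $T'$ are grouped into adjacent pairs of equal level, which gives (W2). Finally $\ell(T')=2w(T)+2w(M)=4w(M)$. Lemma \ref{lem:weak} shows that $M$ has maximum weight.

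\medskip\noindent$\Leftarrow:$
Suppose that an edge $uv$ is heavier than an edge $f$ on the $T$-path of $u$ and $v$. Root the two components of $T-f$ at $u$ and at $v$. For every $e\in T-f$ match $e^*$ to the endpoint of $e$ farther from the new root. These edges cover neither $u$ nor $v$, so we can add $uv$. The resulting matching has weight $w(T)-w(f)+w(uv)>w(M)$.
\end{proof}

\subsection{Perfect matchings, negative cycles and joins}

A weighting of an undirected graph is \textbf{conservative} if no cycle has negative weight. For a set $Q\subseteq V$, an edge set is a \textbf{$Q$-join} if its nodes of odd degree are exactly those in $Q$. These sets are usually called $T$-joins, and they include the solutions of the Chinese postman problem. We assume that each node knows whether it belongs to $Q$.

\begin{corollary}\label{cor:appl}
For weights in $\{-W,\ldots,W\}$, each of the following properties has a scheme of size $\Oh(\log n\log nW)$:
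\begin{enumerate}[i)]
\item the marked edges form a minimum weight perfect matching;
\item the weights are conservative;
\item the marked edges form a minimum weight $Q$-join.
\end{enumerate}
\end{corollary}

\begin{proof}
For i), the nodes check that the marked edges form a perfect matching. Replace $w$ by $2nW-w$. Now every perfect matching is heavier than every smaller matching, so Corollary \ref{cor:explicit} applies.

For ii) we use the usual reduction to perfect matchings. In a conservative weighting the negative edges form a forest. So the labels can assign each negative edge to one of its endpoints, with at most one edge per node, and the nodes check this. The graph $G'$ is defined as follows.
\begin{itemize}
\item A node $v$ becomes two nodes $v^1,v^2$, hosted by $v$ and joined by an edge of weight $0$.
\item A nonnegative edge $uv$ becomes the four edges $u^iv^j$, each of weight $w(uv)$.
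\item A negative edge $e=uv$, assigned to $u$, becomes two nodes $e^u,e^v$, hosted by $u$ and joined by an edge of weight $0$. We join $e^u$ to $u^1,u^2$ with weight $w(e)$, and $e^v$ to $v^1,v^2$ with weight $0$.
\end{itemize}
The edges $v^1v^2$ and $e^ue^v$ form a perfect matching $M_0$ of weight $0$. Any perfect matching of $G'$ projects to node-disjoint cycles and doubled nonnegative edges of $G$, of the same total weight. Every cycle of $G$ arises in this way. So $w$ is conservative if and only if $M_0$ has minimum weight. Each node hosts at most four nodes, and i) applies.

For iii), the nodes check the parity of their degrees in the marked set $J$. A $Q$-join $J$ has minimum weight if and only if negating the weights on $J$ gives a conservative weighting (see \cite[Chapter 29]{Sch03}). So ii) applies.
\end{proof}

\section*{Open questions}

For perfect matchings our reduction first enlarges the weights by a factor of $n$. Can a minimum weight perfect matching with weights $0$ and $1$ be certified with $\Oh(\log n)$ bits, or is this case as hard as spanning trees with polynomial weights? It would also be interesting to extend Theorem \ref{thm:main} to weighted $f$-factors. There the standard gadgets have two nodes per edge, and in dense graphs these cannot be hosted with small labels.

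\end{document}
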